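\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\slp}{\mathcal{S}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\ls}{\textsc{ls}}
\newcommand{\lp}{\textsc{lp}}
\newcommand{\nxt}{\textsc{next}}
\newcommand{\leftc}{\mathit{left}}
\newcommand{\rightc}{\mathit{right}}
\newcommand{\first}{\mathit{top}}
\newcommand{\last}{\mathit{bot}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\Box$\medskip}

\title{Compressed Subsequence Matching and Grammar~Balancing~with~Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Bille, Cording, and G{\o}rtz on subsequence matching in grammar compressed strings. For a grammar of size $n$ that derives a string of length $N$ over $\sigma$ characters, the $\occ$ minimal occurrences of a pattern of length $m$ are found in $O(n+\frac{n\sigma}{w})$ space and $O(n+\frac{n\sigma}{w}+m\log N\cdot(\occ+1))$ time, where $w$ is the word size. This implies both of their time bounds. The simplest earlier route to the result is the grammar balancing theorem of Ganardi, Je\.z, and Lohrey, whose proof rests on a weight-balanced grammar for all suffixes of a weighted string. We show that this construction is unnecessary. If each rule is labelled by its length divided by its number of occurrences, then ordinary binary tries on the labels already balance the grammar.
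\end{abstract}

\section{Introduction}

An instance of \emph{compressed subsequence matching} consists of a pattern $P$ of length $m\geq 1$ and a straight line program (SLP) $\slp$ of size $n$ that derives a string $S$ of length $N$, both over the alphabet $\{1,\ldots,\sigma\}$. An interval $[i,j]$ is a \emph{minimal occurrence} if $P$ is a subsequence of $S[i..j]$ but of neither $S[i+1..j]$ nor $S[i..j-1]$. The task is to list the minimal occurrences, and $\occ$ denotes their number. The problem arises when one mines a compressed record of events for episodes, that is, for events that happen in a given order but not necessarily consecutively~\cite{MTV}.

One may stream $S$ through the algorithm of Das et al.~\cite{Das}, at a cost that grows with $N$. C\'egielski et al.~\cite{Ceg}, Tiskin~\cite{Tis09,Tis11}, and Yamamoto et al.~\cite{Yam} work directly on the grammar, in space proportional to $nm$ or more. Bille, Cording, and G{\o}rtz~\cite{BCG} reduced the space to $O(n+\frac{n\sigma}{w})$. Their proof combines the random access structure of Bille et al.~\cite{BLRSSW} with three data structures for colored ancestor queries, joined by a cluster partition. Ganardi, Je\.z, and Lohrey~\cite{GJL} later proved that any SLP can be given height $O(\log N)$ in linear time and size, and they list subsequence matching among the applications. Theirs is the simplest earlier proof that we know. Table~\ref{tab:results} collects the bounds.

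\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
\hline
Time & Space & Source \\
\hline
$O(\frac{Nm}{\log m})$ & $O(n+m)$ & \cite{Das} \\
$O(nm^2\log m+\occ)$ & $O(nm^2)$ & \cite{Ceg} \\
$O(nm^{1.5}+\occ)$, later $O(nm\log m+\occ)$ & $O(nm)$ & \cite{Tis09,Tis11} \\
$O(nm+\occ)$ & $O(nm)$ & \cite{Yam} \\
$O(n+\frac{n\sigma}{w}+m\log N\log w\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & \cite{BCG}, bound (i) \\
$O(n+\frac{n\sigma}{w}\log w+m\log N\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & \cite{BCG}, bound (ii) \\
\hline
$O(n+\frac{n\sigma}{w}+m\log N\cdot\occ)$ & $O(n+\frac{n\sigma}{w})$ & via \cite{GJL}; new proof here \\
\hline
\end{tabular}
\caption{Bounds for compressed subsequence matching, stated for $\occ\geq 1$.}\label{tab:results}
\end{center}
\end{table}

\noindent Our contribution is a simpler proof of the last row, using neither the random access structure nor the balancing theorem as a black box.

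\begin{theorem}\label{thm:main}
On a word RAM with word size $w\geq\log N$, compressed subsequence matching has a deterministic algorithm that uses $O(n+\frac{n\sigma}{w})$ words of space and
\[
O\Big(n+\frac{n\sigma}{w}+m\log N\cdot(\occ+1)\Big)
\]
time.
\end{theorem}

\noindent This gives bounds (i) and (ii) of~\cite{BCG} at once. The term $+1$ pays for a final unsuccessful search, which their algorithm also performs. It matters only when $\occ=0$, and their bounds must then be read in the same way. Indeed, $S=\mathtt{a}^N$ has an SLP of size $O(\log N)$, yet a pattern of length $N$ with a single $\mathtt{b}$ cannot be rejected until that $\mathtt{b}$ has been read.

Matching is easy on a grammar of logarithmic height, so the difficulty lies in balancing. The proof in~\cite{GJL} cuts the grammar into disjoint paths, using both the lengths of the rules and their numbers of occurrences. Inside a path it uses only the lengths. A derivation may enter a path anywhere, and every entry point must then be made cheap. This is done by a weight-balanced grammar for all suffixes of a weighted string, built by a double recursion whose depth, size, and running time each need an argument. Later extensions~\cite{Gan,NOU,DK} build on this approach.

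We allow some entry points to be expensive. A rule is labelled by its length divided by its number of occurrences, and each path is organized by the trie of its labels. Entering or leaving a path deep in the trie is slow, but it can only be done along an edge on which the label loses many bits. Labels have $O(\log N)$ bits to lose. One inequality (Lemma~\ref{lem:sibling}) shows that the paths are disjoint and pays for both entering and leaving them.

Several ingredients come from earlier work. Counting paths in both directions and cutting at powers of two is the idea of the symmetric centroid decomposition~\cite{GJL}. Writing a rule as a left part, a lower rule, and a right part is also from~\cite{GJL,Gan}. Takasaka and I~\cite{TI} place compacted binary tries on symmetric centroid paths in order to get the telescoping searches of~\cite{BLRSSW}. Their keys are prefix sums of lengths, and they obtain random access without rebalancing the grammar. Classifying the edges of a DAG by the first bit in which two labels differ goes back to Valiant's depth reduction~\cite{Val}. The search on a shallow grammar and the reduction to such searches follow~\cite{BCG}. What we believe to be new is the ratio label and the fact that its tries suffice for balancing. Unlike the construction in~\cite{GJL}, which also runs on a pointer machine, ours uses the word operations of the RAM.

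After the preliminaries, Section~\ref{sec:balance} balances the grammar, Section~\ref{sec:ls} searches it for characters, and Section~\ref{sec:match} proves Theorem~\ref{thm:main}.

\section{Preliminaries}

\paragraph{Bit Strings.}
Logarithms are binary, and we assume $N\geq 2$. The RAM has the usual bitwise and arithmetic operations, including multiplication and integer division, so these take constant time on integers of $O(\log N)$ bits. So does finding the most significant set bit~\cite{FW}. With an exclusive OR, this gives the length of the longest common prefix of two such bit strings of equal length. A set of characters is stored in $\sigma$ bits, so a membership test takes $O(1)$ time and a union takes $O(1+\frac{\sigma}{w})$ time. Space bounds exclude the read-only input and the reported output.

\paragraph{Tries.}
Consider a sorted list of $t$ distinct bit strings of equal length. Its \emph{compacted trie} is the binary tree that has the strings as leaves, in order, and an internal node for each string that is the longest common prefix of two of them. The \emph{depth} $d(C)$ of an internal node $C$ is the length of this prefix, so depths strictly increase away from the root. The internal nodes correspond one-to-one to the adjacent pairs in the list, each pair to its lowest common ancestor.

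Given the common prefix lengths of adjacent pairs, the trie is built in $O(t)$ time. Insert the strings in order, each time climbing from the last leaf to the point where the new string branches off. No node is climbed over twice.

\paragraph{Straight Line Programs.}
We view $\slp$ as a DAG on $n$ nodes, all reachable from the root. A terminal derives one character. A nonterminal $u$ has a rule $u\to\leftc(u)\,\rightc(u)$ and an edge to each of these two children, and the two edges may be parallel. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$.

Let $S(v)$ be the string that $v$ derives, let $\ell(v)=|S(v)|$, and let $\pi(v)$ be the number of paths from the root to $v$. These paths give disjoint occurrences of $S(v)$ in $S$, so both $\ell(v)$ and $\pi(v)$ lie between $1$ and $N$. For a nonterminal $u$, and for a node $v$ other than the root, summing over edges gives
\begin{equation}\label{eq:sums}
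\ell(u)=\sum_{(u,y)}\ell(y) \qquad\text{and}\qquad \pi(v)=\sum_{(z,v)}\pi(z).
\end{equation}
Two passes in topological order compute all these numbers in $O(n)$ time.

A \emph{relaxed} SLP may have from zero to four nodes on the right side of a rule. Its \emph{height} is the largest number of edges on a path from the root.

\section{Balancing with Tries}\label{sec:balance}

We first label the nodes, then read a new grammar off the tries of the labels, and finally bound its height.

\subsection{Labelling the Nodes}

For each node $v$ let
\[
x(v)=N\cdot\frac{\ell(v)}{\pi(v)}\in[1,N^2].
\]
The \emph{label} of $v$ is $\lfloor x(v)\rfloor$, written in binary without leading zeros. Its length $k(v)$ satisfies $2^{k(v)-1}\leq x(v)<2^{k(v)}$. On an edge $(u,v)$ we have $\ell(v)\leq\ell(u)-1$ and $\pi(v)\geq\pi(u)$, and hence $x(v)\leq x(u)-N/\pi(u)\leq x(u)-1$. So labels, as numbers, strictly decrease along edges.

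The \emph{drop} of an edge $e=(u,v)$ is $\Delta(e)=k(u)-k(v)\geq 0$. Call $e$ \emph{flat} if its drop is zero and \emph{steep} otherwise. The \emph{depth} $d(e)\geq 1$ of a flat edge is the length of the longest common prefix of the labels of its ends.

\begin{lemma}\label{lem:sibling}
If $e$ is flat and $f$ is another edge with the same tail or the same head, then $d(e)\leq 2\Delta(f)$. In particular, $f$ is steep.
\end{lemma}

\begin{proof}
For any edge $(u,v)$ put
\[
q(u,v)=\frac{x(v)}{x(u)}=\frac{\ell(v)}{\ell(u)}\cdot\frac{\pi(u)}{\pi(v)}.
\]
Both factors are at most $1$. By~\eqref{eq:sums}, the first factors of $e$ and $f$ sum to $1$ if the edges share a tail, and their second factors sum to at most $1$ if they share a head. In either case $q(f)\leq 1-q(e)$.

Now write $e=(u,v)$, $k=k(u)$, and $d=d(e)$. Since $x(u)$ and $x(v)$ both lie in $[2^{k-1},2^k)$, we have $1-q(e)<\frac12$. Since their labels share $d$ leading bits, we have $x(u)-x(v)<2^{k-d}$, and so $1-q(e)<2^{k-d}/2^{k-1}=2^{1-d}$. Thus $x$ shrinks along $f$ by a factor of more than $2^{\max(1,d-1)}$, which gives $\Delta(f)\geq\max(1,d-1)\geq d/2$.
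\end{proof}

By the lemma, the flat edges partition the nodes into disjoint \emph{flat paths}, some of which may be single nodes. Each terminal is a path by itself, because $x$ at least halves on an edge into a terminal. Let $\din(v)$ and $\dout(v)$ be the depths of the flat edges into and out of $v$, or $0$ where there is no such edge. The lemma says that
\begin{equation}\label{eq:pay}
\dout(u)\leq 2\Delta(f)\quad\text{and}\quad\din(y)\leq 2\Delta(f)\qquad\text{for every steep edge } f=(u,y).
\end{equation}

\subsection{Rewriting the Rules}

The labels on a flat path are distinct, sorted, and of equal length. Build their compacted trie. The leaves below a trie node $C$ form a subpath, running from $\first(C)$ down to $\last(C)$. We write $k(C)$ for the length of their labels.

An internal trie node $C$ has an upper child $U$ and a lower child $D$. We say that $C$ \emph{splits} the flat edge from $u=\last(U)$ to $\first(D)$, and we note that this edge has depth $d(C)$. The rule of $u$ has the form $u\to\alpha\,\first(D)\,\beta$, where one of $\alpha,\beta$ is empty and the other is the head of the steep edge out of $u$. Create two new nodes
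\begin{equation}\label{eq:new}
L_C\to L_U\,\alpha\,L_D \qquad\text{and}\qquad R_C\to R_D\,\beta\,R_U .
\end{equation}
They collect what branches off the subpath to the left and to the right. For a leaf of the trie, the symbols $L$ and $R$ are empty and are omitted from all rules.

For each original nonterminal $v$, let $C$ be the highest trie node with $\first(C)=v$, and let $b=\last(C)$. The new rule of $v$ is
\begin{equation}\label{eq:old}
v\to L_C\;\leftc(b)\,\rightc(b)\;R_C,
\end{equation}
where $\leftc$ and $\rightc$ refer to the original SLP. The terminals and the root stay as they are. This is the whole construction.

\subsection{Bounding the Height}

Give each original node $v$ and each new node a \emph{rank}:
\[
\rho(v)=5k(v)+\din(v), \qquad \rho(L_C)=\rho(R_C)=5k(C)-d(C).
\]

\begin{lemma}\label{lem:rank}
In the rules \eqref{eq:new} and \eqref{eq:old}, every node on the right has smaller rank than the node on the left.
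\end{lemma}

\begin{proof}
For a steep edge $f=(u,y)$ of $\slp$, the bounds in~\eqref{eq:pay} give
\begin{equation}\label{eq:steep}
\rho(y)=5k(u)-5\Delta(f)+\din(y)\leq 5k(u)-3\Delta(f)<5k(u)-\dout(u).
\end{equation}

In~\eqref{eq:new} the left side has rank $5k(C)-d(C)=5k(u)-\dout(u)$. The node in $\alpha$ or $\beta$ has smaller rank by~\eqref{eq:steep}. The other nodes have smaller rank because $U$ and $D$, when internal, are deeper than $C$.

In~\eqref{eq:old} the left side has rank $5k(v)+\din(v)$, and $k(v)=k(C)=k(b)$. The nodes $L_C$ and $R_C$ have rank below $5k(v)$. By~\eqref{eq:steep}, so does a child of $b$ reached by a steep edge. It remains to consider a flat edge $(b,y)$. In this case $C$ is not the root of its trie, and by the choice of $C$ it is the lower child of its parent $C'$. So $C'$ splits the flat edge into $v$, and $\last(C')=b$. The edge $(b,y)$ is then split by a proper ancestor of $C'$. Hence $\din(y)<d(C')=\din(v)$, and $\rho(y)<\rho(v)$.
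\end{proof}

All ranks are positive integers, as $d(C)<k(C)$. The root has $x=N^2$ and no incoming edge, so its rank is at most $10\log N+5$. By Lemma~\ref{lem:rank}, the new grammar is acyclic and this number bounds its height.

To see that it derives $S$, keep the strings $S(v)$ of the original nodes, and define $S(L_C)$ and $S(R_C)$ from them by~\eqref{eq:new}, bottom-up in each trie. Then
\[
S(\first(C))=S(L_C)\,S(\last(C))\,S(R_C)
\]
for every trie node $C$. For a leaf this is trivial. For an internal node, take the identity for $U$, expand $\last(U)$ by its original rule, and substitute the identity for $D$. So the rules~\eqref{eq:old}, like the rules~\eqref{eq:new}, hold as equations between these strings. By induction on rank, every node derives its assigned string.

The tries have fewer than $n$ internal nodes in total. Each label and each edge depth takes constant time to compute, so the tries are built in $O(n)$ time, and one traversal of them writes all the rules. We have thus obtained the balancing theorem of~\cite{GJL} in the following form.

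\begin{theorem}\label{thm:balance}
An SLP with $n$ nodes for a string of length $N$ can be turned, in $O(n)$ time and space, into a relaxed SLP for the same string with at most $3n$ nodes and height at most $10\log N+5$.
\end{theorem}

\section{Labelled Successor Data Structure for SLPs}\label{sec:ls}

Following~\cite{BCG}, the \emph{labelled successor} $\ls(i,c)$ is the least $j>i$ with $S[j]=c$. The \emph{labelled predecessor} $\lp(i,c)$ is the greatest $j<i$ with $S[j]=c$. A query \emph{fails} if there is no such $j$. On the balanced grammar, a pruned depth-first search answers both.

\begin{theorem}\label{thm:ls}
After $O(n+\frac{n\sigma}{w})$ preprocessing time, and in as much space, labelled successor and predecessor queries can be answered in $O(\log N)$ time each.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:balance}, and let $h=O(\log N)$ be the height of the result. For each of its nodes $v$, compute bottom-up the length $\ell(v)$ and the set $B(v)$ of characters in $S(v)$. This takes $O(n)$ additions and unions, which is within the stated bounds.

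Fix $c$. For any integer $i$, the following procedure $\nxt(v,i)$ returns the least $j>i$ with $S(v)[j]=c$, or fails if there is none.
\begin{enumerate}
\item If $i\geq\ell(v)$ or $c\notin B(v)$, fail.
\item If $v$ is a terminal, return $1$.
\item For each child $y$ of $v$ from left to right, call $\nxt(y,i-o)$, where $o$ is the total length of the preceding children. As soon as a call returns a position $j$, return $o+j$. If all calls fail, fail.
\end{enumerate}
Correctness follows by induction on $v$, and a call at the root answers $\ls(i,c)$.

For the running time, view the calls as nodes of the derivation tree, and consider a call $\nxt(v,i')$ that gets past step~1. If $i'\geq 1$, its substring contains the query position, so it lies on the path from the root to that position. If $i'\leq 0$, it is certain to succeed, and a success ends the search, so it lies on the path from the root to the answer. Hence at most $2(h+1)$ calls get past step~1, and each makes at most four further calls. The recursion stack takes $O(h)$ words, and $h<3n$. Predecessor queries are symmetric.
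\end{proof}

\section{Subsequence Matching}\label{sec:match}

We finish with the folklore forward and backward scan~\cite{MTV,Das}, driven by queries as in~\cite{BCG}. Start with $p=1$ and repeat the following round.
\begin{enumerate}
\item Set $j=p-1$. For $r=1,\ldots,m$, set $j=\ls(j,P[r])$. Stop the algorithm if a query fails.
\item Set $i=j+1$. For $r=m,\ldots,1$, set $i=\lp(i,P[r])$.
\item Report $[i,j]$ and set $p=i+1$.
\end{enumerate}

By induction on $r$, step~1 finds the earliest position at which a match of $P[1..r]$ inside $S[p..N]$ can end. So it stops the algorithm exactly when $P$ is not a subsequence of $S[p..N]$. Otherwise it finds the least $j$ such that $S[p..j]$ contains $P$ as a subsequence. Symmetrically, step~2 finds the greatest $i$ such that $S[i..j]$ contains $P$, and therefore $i\geq p$.

The interval $[i,j]$ is a minimal occurrence, since the choice of $i$ rules out $[i+1,j]$ and the choice of $j$ rules out $[i,j-1]$. Any other minimal occurrence $[i',j']$ with $i'\geq p$ has $j'\geq j$. It cannot contain $[i,j]$, so $i'>i$. Thus the rounds report every minimal occurrence exactly once, from left to right.

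There are $\occ+1$ rounds. Each makes at most $2m$ queries and keeps only a constant number of indices. With Theorem~\ref{thm:ls}, the total time is $O(n+\frac{n\sigma}{w}+m\log N\cdot(\occ+1))$ and the space is $O(n+\frac{n\sigma}{w})$. This proves Theorem~\ref{thm:main}.

\end{document}
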